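\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{Remark}{Remark}
\numberwithin{equation}{section}
\numberwithin{Remark}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathbf{i}}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Holographic uniformization with an arbitrary twist]{Holographic uniformization for M5-branes on a Riemann surface with an arbitrary twist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(\Sigma,h)$ be a closed oriented surface of any genus. We show that the BPS equations $(\ref{sys})$--$(\ref{pos})$ of M5-branes wrapped on $\Sigma$ have a global smooth solution which induces $h$ on the conformal boundary and converges exponentially to the $AdS_5$ solution of Bah, Beem, Bobev and Wecht, for every twist for which that solution exists. This proves the holographic uniformization conjecture for this model, as stated by Bobev, Gautason and Parmentier. It was known for two twists in genus at least two, where the equations reduce to a scalar equation. For the coupled system we combine comparison estimates for an auxiliary boundary value problem with a monotone energy of Liouville type.
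\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a closed Riemann surface of genus $\mathbf g$. Let $L_1,L_2$ be line bundles on $\Sigma$ of degrees $d_1,d_2$, whose product is the canonical bundle. The pair $(d_1,d_2)$ is called the twist. A large number of M5-branes wrapped on the zero section of $L_1\oplus L_2$ is described by a supersymmetric solution of seven-dimensional gauged supergravity, called a holographic flow. At one end, the ultraviolet, the flow is asymptotically locally $AdS_7$, with conformal boundary $\R^{1,3}\times(\Sigma,h)$. At the other end, the infrared, it should tend to a product $AdS_5\times\Sigma$. Maldacena and N\'u\~nez \cite{MN} introduced these flows for a hyperbolic metric $h$, with $d_2=0$ or $d_1=d_2$.

The construction of four-dimensional field theories from M5-branes in \cite{Gaiotto} assumes that only the conformal class of $h$ survives in the infrared. To test this, Anderson, Beem, Bobev and Rastelli \cite{ABBR} asked for a flow from an \emph{arbitrary} metric $h$ to the metric of constant curvature, a property they named holographic uniformization. For $\mathbf g\geq2$ and the two twists of \cite{MN}, they reduced the supersymmetry (BPS) equations to one elliptic equation and proved existence by degree theory. Later Bah, Beem, Bobev and Wecht \cite{BBBW} found $AdS_5$ solutions for all twists if $\mathbf g\geq2$, for $d_1\neq d_2$ if $\mathbf g=1$, and for $|d_1-d_2|\geq4$ if $\mathbf g=0$. These are exactly the twists with
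\begin{align*}
\max\{d_1,d_2\}>0.
\end{align*}
For $h$ of constant curvature they computed flows to these solutions numerically. Bobev, Gautason and Parmentier studied general $h$ by expansions at the two ends. On that evidence they conjectured that uniformizing flows exist for general twist and genus, the proved cases being the two in \cite{ABBR}; see \cite[Section 3.1.2]{BGP}.

In this paper we prove the conjecture. Let $g_0$ be a conformal metric on $\Sigma$ of area one and constant curvature $K_0=4\pi(1-\mathbf g)$. The symbols $\Delta$, $\nabla$, $*$ and all integrals over $\Sigma$ refer to $g_0$. Put $p_i=4\pi d_i$, so that $p_1+p_2=-2K_0$. We study the system
\begin{gather}
\label{sys}\Delta\log w_1+p_1+z^{1/2}w_2w_1''=0,\qquad \Delta\log w_2+p_2+z^{1/2}w_1w_2''=0,\\
\label{pos}w_i>0,\qquad w_i'>0,\qquad i=1,2,
\end{gather}
for $(x,z)\in\Sigma\times(0,\infty)$, where a prime denotes $\partial_z$. We write
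\begin{align*}
t=\log z,\quad u_i=\log w_i,\quad \theta_i=\partial_tu_i,\quad \Theta=\theta_1\theta_2,\quad B=z^{-3/2}w_1w_2.
\end{align*}
A solution determines a metric, two scalar fields and two gauge fields by
\begin{gather}
\label{metric}ds^2=\Theta^{-1/5}e^{t/2}ds^2_{\R^{1,3}}+\tfrac1{16}\Theta^{4/5}(dt^2+Bg_0),\\
\label{fields}X_i=\Theta^{-2/5}\theta_i,\qquad A^i=\tfrac18(\alpha_i+*d_\Sigma u_i).
\end{gather}
Here the $\frac12\alpha_i$ are local connection forms on $L_i$, with $d\alpha_i=p_i\,\mathrm{vol}_{g_0}$, which together induce the Levi-Civita connection of $g_0$. In the appendix we check that these fields solve the BPS equations. Notice that they are nonsingular only because of $(\ref{pos})$.

Let $P=p_1+p_2$ and $k=p_1-p_2$. The $AdS_5$ solutions are those for which $B\equiv B_*$ and $\theta_i\equiv\delta_i$ are positive constants. Then $\delta_1+\delta_2=\frac32$ and $B_*\delta_i(1-\delta_i)=p_i$, that is,
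\begin{align}\label{fixed}
B_*=\frac43\Big(P+\sqrt{P^2+3k^2}\Big),\qquad \delta_1=\frac34-\frac{k}{B_*},\qquad \delta_2=\frac34+\frac{k}{B_*}.
\end{align}
These three numbers are positive if and only if $\max\{p_1,p_2\}>0$. Our main result does not need the $d_i$ to be integers.

\begin{thm}\label{main}
Let $p_1,p_2\in\R$ satisfy $p_1+p_2=-2K_0$ and $\max\{p_1,p_2\}>0$. Then for any positive functions $c_1,c_2\in C^\infty(\Sigma)$ there is a smooth solution of $(\ref{sys})$--$(\ref{pos})$ on $\Sigma\times(0,\infty)$ with the following properties.
\begin{enumerate}
\item[(i)] As $t\to+\infty$, the functions $\log(w_i/(c_iz))$ and all their covariant derivatives with respect to $dt^2+e^{t/2}g_0$ are $O(e^{-t/2})$.
\item[(ii)] There are $\nu>0$ and a metric $B_{-\infty}g_0$ of constant curvature and area $B_*$ such that, for all $m\geq0$ and $t\leq0$,
\begin{align*}
\|(B-B_{-\infty},\,\theta_1-\delta_1,\,\theta_2-\delta_2)\|_{C^m(\Sigma\times[t-1,t])}\leq C_me^{\nu t}.
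\end{align*}
\end{enumerate}
\end{thm}

In terms of the supergravity fields this reads as follows.

\begin{thm}\label{main2}
Let $h$ be any smooth conformal metric on $\Sigma$, and assume that $\max\{d_1,d_2\}>0$. Fix any unitary connections on $L_1,L_2$ which induce the Levi-Civita connection of $h$ on $L_1\otimes L_2$. Then there is a smooth solution of the BPS equations which is asymptotically locally $AdS_7$, with conformal boundary $\R^{1,3}\times(\Sigma,h)$ and with these connections as the boundary values of the gauge fields. In the infrared it converges exponentially to the solution $AdS_5\times\Sigma$ of \cite{BBBW}, in which $\Sigma$ has constant curvature.
\end{thm}

\begin{Remark}
The condition on the twist is necessary. Suppose that, as $t\to-\infty$, $B$ converges smoothly to a positive function and $\theta_i$ to a constant $\delta_i>0$. Then $\delta_1+\delta_2=\frac32$, and integrating $(\ref{sys})$ gives $p_i=\delta_i(1-\delta_i)\int B_{-\infty}$. So one of the $p_i$ is positive.
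\end{Remark}

Two obstacles are absent from the scalar cases. First, the sign of the coupling in $(\ref{sys})$ is that of $w_i''$, which is not fixed. When $p_2<0<p_1$, as always happens on the sphere and the torus, comparison arguments give neither an upper bound for $w_1$ nor control of the infrared end. Second, the metrics $Bg_0$ might concentrate or collapse as $t\to-\infty$, and on the sphere they might drift under the M\"obius group.

We cut off the ultraviolet end by an auxiliary problem with the condition $w_i'=c_i$ at a large value $z=Z$. The missing upper bound comes from the divergence structure of the equation for $\log(w_1/w_2)$. For the infrared we pass to the variables $\log B$ and $J=B(\theta_1-\theta_2)$, in which the system has a monotone energy. Its potential part is a version of the Liouville energy with a Yang--Mills term that Streets \cite{Streets} used for the Ricci Yang--Mills flow, and its monotonicity is of a kind familiar from elliptic regularization, see for instance \cite{ST}. Condition $(\ref{pos})$ turns energy bounds into pointwise bounds. Existence then follows from degree theory, as it does in \cite{ABBR}.

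In Section \ref{secUV} we set up the auxiliary problem and estimate its solutions in the ultraviolet. Section \ref{secE} contains the monotone energy and the interior estimates, and Section \ref{secIR} the convergence in the infrared. We solve the auxiliary problem in Section \ref{secdeg} and prove Theorems \ref{main} and \ref{main2} in Section \ref{secmain}. Section \ref{secopen} lists some remaining questions.

\section{An auxiliary boundary value problem and estimates in the ultraviolet}\label{secUV}

In the variable $t$, the system $(\ref{sys})$ is
\begin{align}\label{equ}
\Delta u_i+p_i+B(\partial_t\theta_i+\theta_i^2-\theta_i)=0,\qquad i=1,2.
\end{align}
We set
\begin{align*}
W=w_1w_2,\quad \beta=\log B,\quad \psi=u_1-u_2,\quad \chi=\psi_t,\quad J=B\chi,\quad \chi_*=-2k/B_*.
\end{align*}
Since $\theta_1+\theta_2=\beta_t+\frac32$, the sum and the difference of the equations $(\ref{equ})$ are
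\begin{gather}
\label{eqb}\Delta\beta+P+B\big(\beta_{tt}+\tfrac12\beta_t^2+\tfrac12\beta_t+\tfrac12\chi^2-\tfrac38\big)=0,\\
\label{eqp}\Delta\psi+k+J_t+\tfrac12J=0.
\end{gather}
The last equation can also be written as
\begin{align}\label{div}
z^{-1/2}(\Delta\psi+k)+(W\psi')'=0,\qquad W\psi'=z^{1/2}J.
\end{align}
We will deform $p_2$, so we relax the relation between $P$ and the genus.

\begin{defn}
A pair $p=(p_1,p_2)$ is admissible if $p_1\geq p_2$, $p_1>0$ and $P\geq-2K_0$. An admissible pair is degenerate if $\mathbf g=0$ and $P=-8\pi$, and nondegenerate otherwise.
\end{defn}

Thus $P\geq0$ unless $\Sigma$ is the sphere. Let $p$ be admissible and $Z=e^T$. The \emph{auxiliary problem} asks for a smooth solution of $(\ref{sys})$--$(\ref{pos})$ on $\Sigma\times(0,Z]$ such that, for some constant $b$,
\begin{gather}
\label{bc}w_i'=c_i\quad\text{on }\Sigma\times\{Z\},\\
\label{ir}\|(\beta-\log B_*,\ \psi-\chi_*t-b)\|_{C^2(\Sigma\times[\tau-1,\tau])}\to0\quad\text{as }\tau\to-\infty.
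\end{gather}
In particular $w_i\to0$ as $z\to0$, and $J$ is bounded. By a \emph{compact family of data} we mean that $p$ ranges over a compact set of admissible pairs and that $\log c_i$ is bounded in every $C^m$. Constants may depend on the family.

We begin with a consequence of standard elliptic theory.

\begin{lem}\label{reg}
Let $I$ be a compact $t$-interval of length at most $A$. Let $(u_1,u_2)$ solve $(\ref{equ})$ on $\Sigma\times I$, with $\osc u_i\leq A$ and $B\geq A^{-1}$, and put $\Lambda=\sup B$. Let $I'$ be a compact interval in the interior of $I$. Then on $\Sigma\times I'$ the derivatives of $u_i$ of order $m\geq1$, measured in $dt^2+\Lambda g_0$, are bounded in terms of $A$, $m$ and the distance from $I'$ to $\partial I$. The bounds hold up to the right endpoint of $I$ if that endpoint is $T$, and $(\ref{bc})$ and $\theta_i\leq A$ hold there.
\end{lem}

\begin{proof}
The metrics $\Lambda g_0$ have uniformly bounded geometry, and $1\leq\Lambda/B\leq C$. Each $u_i$ solves the uniformly elliptic scalar equation
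\begin{align*}
\frac{\Lambda}{B}\Delta_{\Lambda g_0}u+u_{tt}=u_t-u_t^2-\frac{p_i}{B},
\end{align*}
and $(\ref{bc})$ says that $u_t=Zc_ie^{-u}$. For equations with measurable coefficients and quadratic growth in the gradient, solutions of bounded oscillation satisfy a H\"older estimate. This holds in the interior \cite{Trudinger}, and at a boundary where the normal derivative is bounded \cite{LT}. Hence $u_1$, $u_2$ and $\Lambda/B$ are uniformly H\"older continuous. The $W^{2,q}$ estimates now apply. On small balls the quadratic term is absorbed by interpolation, because the oscillation of $u_i$ is small. The Schauder estimates give the rest.
\end{proof}

\begin{thm}\label{UV}
Fix a compact family of data.
\begin{enumerate}
\item[(a)] If $p_2\geq0$, every solution of the auxiliary problem satisfies
\begin{align}\label{uv}
w_i\geq z/C,\qquad |w_i-c_iz|\leq Cz^{1/2},\qquad i=1,2,
\end{align}
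for $0<z\leq Z$, with $C$ independent of $Z$.
\item[(b)] There are $z_1\geq1$ and $R_0$ such that the following holds for $R\geq R_0$ and $Z\geq2R$. If a solution of the auxiliary problem has
\begin{align}\label{RR}
\max_\Sigma\,w_1(\cdot,z_1)/c_1\leq R,
\end{align}
then this inequality is strict, and $(\ref{uv})$ holds for $z_1\leq z\leq Z$, with $C$ depending on $R$ but not on $Z$.
\end{enumerate}
\end{thm}

\begin{proof}
We use the following comparison. Suppose that $f$ is smooth and that $f''\leq G(z)$ at every minimum point of $f(\cdot,z)$. A function of $z$ touching $\min_\Sigma f$ from below also touches some $f(x,\cdot)$ from below. So $(\min_\Sigma f)''\leq G$ in the viscosity sense, hence as distributions, and
\begin{align}\label{slope}
(\min_\Sigma f)'(z)\geq\min_\Sigma f'(\cdot,Z)-\int_z^ZG\qquad\text{for a.e. }z.
\end{align}
Applying this to $-f$ gives the analogous statement for maxima.

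At a minimum point of $w_1(\cdot,z)$ we have $w_1''<0$, since $p_1>0$. By $(\ref{slope})$, $w_1\geq z\min c_1$. Let $f_i=w_i/c_i$ and $q_i=p_i+\Delta\log c_i$. Then $f_i'=1$ at $z=Z$, and
\begin{align*}
\Delta\log f_2+q_2+z^{1/2}w_1c_2f_2''=0.
\end{align*}
So $f_2''\leq Cz^{-3/2}$ at the minimum points of $f_2(\cdot,z)$, and $f_2''\geq-Cz^{-3/2}$ at its maximum points. Therefore
\begin{align}\label{slope2}
(\min_\Sigma f_2)'\geq1-Cz^{-1/2},\qquad(\max_\Sigma f_2)'\leq1+Cz^{-1/2}.
\end{align}
Integrating from $z=0$ gives $|f_2-z|\leq Cz^{1/2}$. If $p_2\geq0$ we may exchange the two indices, and (a) follows.

In general, choose $z_1\geq1$, depending only on the family, so that $z/2\leq f_2\leq2z$ for $z\geq z_1$. Then $f_1$ satisfies $(\ref{slope2})$ on $[z_1,Z]$, and $(\ref{RR})$ gives
\begin{align}\label{f1}
z-Cz^{1/2}\leq f_1\leq R+z+Cz^{1/2},\qquad z_1\leq z\leq Z.
\end{align}
This proves $(\ref{uv})$. In $(\ref{f1})$ and in the rest of the proof, the constants do not depend on $R$.

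Suppose that $f_1(x_0,z_1)=R$ for some $x_0$, with $R$ large. By $(\ref{f1})$ there is a constant $M$ such that $\psi\leq M$ for $z\geq R$. Let $\phi=\min\{(\psi-M)_+,1\}$, which vanishes for $z\geq R$. Multiply $(\ref{div})$ by $\phi$ and integrate. Since $W\psi'\to0$ as $z\to0$, we get
\begin{align*}
Q:=\int_0^R\!\!\int_\Sigma\big(z^{-1/2}|\nabla\phi|^2+W\phi'^2\big)\,dz=k\int_0^R\!\!\int_\Sigma z^{-1/2}\phi\,dz.
\end{align*}
For $z\geq z_1$ we have $W\geq z^2/C$, so the Cauchy--Schwarz inequality gives
\begin{align}\label{CS}
\phi(x,z)^2\leq\frac Cz\int_z^R(W\phi'^2)(x,\zeta)\,d\zeta.
\end{align}
Hence $Q\leq C+CQ^{1/2}\log R$, and so $Q\leq C(\log R)^2$.

On the other hand $f_1(x_0,z)\geq R$ for $z\geq z_1$, by $(\ref{pos})$. So there is a constant $\varepsilon\in(0,1)$ with $\psi(x_0,\varepsilon R)\geq M+1$. For $\varepsilon R/2\leq z\leq2R$, both $w_i$ are comparable to $R$, and $B$ is comparable to $R^{1/2}$. Lemma \ref{reg} gives $|\nabla\psi|\leq CR^{1/4}$ at $z=\varepsilon R$. Thus $\phi(\cdot,\varepsilon R)\geq\frac12$ on a disk of area at least $R^{-1/2}/C$. Integrating $(\ref{CS})$ over this disk, we obtain $Q\geq R^{1/2}/C$. For large $R$ the two bounds on $Q$ contradict each other.
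\end{proof}

\section{A monotone energy and interior estimates}\label{secE}

Integrating $(\ref{eqp})$ over $\Sigma$ shows that $\int J+2k$ is a multiple of $e^{-t/2}$. So every solution of the auxiliary problem satisfies
\begin{align}\label{flux}
\int_\Sigma J=-2k\qquad\text{for all }t.
\end{align}
For functions of mean zero put $\langle f,g\rangle_{-1}=\int f(-\Delta)^{-1}g$. For a solution satisfying $(\ref{flux})$, the function $J_t$ has mean zero, and we define
\begin{gather*}
V(t)=\int_\Sigma\Big(\frac12|\nabla\beta|^2-P\beta+\frac38B+\frac{J^2}{2B}\Big),\\
D(t)=\int_\Sigma B\beta_t^2+\|J_t\|_{-1}^2,\qquad E=V-\frac12D.
\end{gather*}

\begin{lem}\label{mono}
For a solution of $(\ref{eqb})$--$(\ref{eqp})$ satisfying $(\ref{flux})$, we have $\frac{dE}{dt}=\frac12D\geq0$.
\end{lem}

\begin{proof}
Differentiating $(\ref{eqp})$ gives $-\Delta\chi=J_{tt}+\frac12J_t$. Together with $(\ref{eqb})$, this yields
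\begin{align*}
\frac{dV}{dt}&=\int\beta_t\big(-\Delta\beta-P+\tfrac38B-\tfrac12B\chi^2\big)+\int\chi J_t\\
&=\int B\beta_t\big(\beta_{tt}+\tfrac12\beta_t^2+\tfrac12\beta_t\big)+\langle J_{tt}+\tfrac12J_t,J_t\rangle_{-1}
=\frac12\frac{dD}{dt}+\frac12D.\qedhere
\end{align*}
\end{proof}

Let $a=\int B$ and $\bar\beta=\int\beta$. By $(\ref{flux})$,
\begin{align}\label{split}
V=\mathcal L(\beta)+v(a)+\frac12\int B\Big(\chi+\frac{2k}a\Big)^2,
\end{align}
where
\begin{align*}
\mathcal L(\beta)=\frac12\int|\nabla\beta|^2+P\Big(\log\int e^\beta-\bar\beta\Big),\qquad v(a)=\frac38a+\frac{2k^2}a-P\log a.
\end{align*}
Jensen's inequality gives $\log a\geq\bar\beta$. On the sphere, Onofri's inequality \cite{Onofri} states that $\log a-\bar\beta\leq\frac1{16\pi}\int|\nabla\beta|^2$. So for admissible $p$,
\begin{align}\label{coer}
\mathcal L(\beta)\geq\frac12\min\Big\{1,\,1+\frac P{8\pi}\Big\}\int|\nabla\beta|^2\geq0.
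\end{align}
Since $P>0$ or $k>0$, the function $v$ tends to $+\infty$ at $0$ and at $\infty$. Moreover $a\frac{dv}{da}=\frac38a-2k^2/a-P$ has derivative at least $\frac38$ and vanishes at $B_*$. Hence
\begin{align*}
V\geq V_*:=v(B_*).
\end{align*}

For a solution of the auxiliary problem, $E\to V_*$ as $t\to-\infty$, so $E\geq V_*$ by Lemma \ref{mono}. We will need to take limits of such solutions. We therefore consider, for admissible $p$, smooth solutions of $(\ref{equ})$ on $\Sigma\times(-\infty,t_1]$ with
\begin{align}\label{H}
\theta_1,\theta_2\geq0,\qquad\int_\Sigma J=-2k,\qquad V_*\leq E\leq A.
\end{align}
For these $\int_{-\infty}^{t_1}D\,dt\leq2(A-V_*)$. Thus every unit interval contains a time at which $V\leq2A-V_*$, and we call such a time \emph{good}. At a good time, $(\ref{split})$ gives
\begin{align}\label{good}
|\log a|+\mathcal L(\beta)\leq C.
\end{align}

\begin{thm}\label{interior}
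Assume $(\ref{H})$, and suppose that $\|B(\cdot,\tau)\|_{L^2}\leq A'$ for some $\tau\leq t_1$. Then for all $\ell>2$ and $m\geq0$,
\begin{align*}
\|(\beta,\chi,\nabla\psi)\|_{C^m(\Sigma\times[\tau-\ell,\tau-2])}\leq C(A,A',\ell,m).
\end{align*}
The constant is uniform on compact sets of admissible pairs, including degenerate ones.
\end{thm}

\begin{proof}
Replacing $u_i$ by $u_i(x,t+\tau)-\frac34\tau$, we may take $\tau=0$. Since $\ell$ is arbitrary, by Lemma \ref{reg} it is enough to bound $|\beta|$ and $\osc\psi$ on $\Sigma\times[-\ell,-1]$. The Green function of $\Sigma$ can be taken nonnegative, and it lies in $L^2$. So
\begin{align}\label{green}
-\Delta G\leq g\quad\Longrightarrow\quad\sup G\leq\int G+C\|g\|_{L^2}.
\end{align}
We also note that $W$ is nondecreasing in $z$, and that $W=B$ at $z=1$.

\emph{Upper bound for $\beta$.} Since $w_1'w_2'\geq0$, adding the equations $(\ref{sys})$ gives
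\begin{align*}
-\Delta\log W\leq P+z^{1/2}W''.
\end{align*}
Take $0\leq\eta\in C_c^\infty(e^{-1},1)$ with $\int\eta z^{-1/2}dz=1$, and let $G=\int\eta z^{-1/2}\log W\,dz$. Then
\begin{gather*}
-\Delta G\leq P+\int\eta''W\,dz\leq C+CW|_{z=1},\\
\log W|_{z=1/e}\leq G\leq\log W|_{z=1}.
\end{gather*}
By $(\ref{green})$, $G\leq C$. Hence $W\leq C$ for $z\leq e^{-1}$.

\emph{Lower bound for $\beta$.} Take a good time $s\in[-\ell-2,-\ell-1]$. At that time $B\leq C$ and $a\geq1/C$, so $|\beta|\leq C$ on a set of area at least $1/C$. The Poincar\'e inequality gives $|\bar\beta|\leq C(1+\|\nabla\beta\|_{L^2})$. Now $(\ref{good})$ bounds $\beta(\cdot,s)$ in $H^1$. Let $w=W^{1/2}$. By the Moser--Trudinger inequality and the monotonicity of $W$,
\begin{align}\label{inv}
\|w^{-1}\|_{L^2(\Sigma)}\leq C\qquad\text{for }s\leq t\leq0.
\end{align}
We have $w''/w=\frac12(w_1''/w_1+w_2''/w_2)-\frac14\psi'^2$. So $(\ref{sys})$ gives $\Delta\log w+\frac P2+z^{1/2}ww''\leq0$, and therefore
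\begin{align*}
-\Delta(w^{-1})\leq w^{-1}\Delta\log w\leq-\tfrac P2w^{-1}-z^{1/2}w''.
\end{align*}
Now take $\eta$ as before, but supported in $(e^{-\ell-1},e^{-\ell})$, and let $G=\int\eta z^{-1/2}w^{-1}dz$. The upper bound on $w$ gives $-\Delta G\leq C(G+1)$, and $(\ref{inv})$ gives $\|G\|_{L^2}\leq C$. By $(\ref{green})$, $G\leq C$. Hence $w^{-1}\leq C$ for $z\geq e^{-\ell}$.

\emph{Oscillation of $\psi$.} We have $|\chi|\leq\theta_1+\theta_2=\beta_t+\frac32$. So $\int_{-\ell}^{-1}(|\chi|+|J|)\,dt\leq C$ at every $x$. Take $0\leq\zeta\in C_c^\infty(-\ell,-1)$ with integral one, and let $\tilde\psi=\int\zeta\psi\,dt$. Then $|\psi-\tilde\psi|\leq C$. By $(\ref{eqp})$, $\Delta\tilde\psi=-k+\int(\zeta_t-\frac12\zeta)J\,dt$ is bounded. Thus $\osc\tilde\psi\leq C$, and the theorem follows.
\end{proof}

\section{Convergence in the infrared}\label{secIR}

In the degenerate case the M\"obius group acts on solutions. If $\Phi^*g_0=jg_0$, then $\Delta\log j+P=Pj$, and the action is
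\begin{align*}
u_i\mapsto u_i\circ\Phi+\frac{p_i}P\log j.
\end{align*}
It pulls back $\theta_i$, $\chi$ and $\beta_t$ as functions, and $B$ and $J$ as densities. It preserves $a$ and $D$, and it preserves $\mathcal L$ by \cite{Onofri}. So it preserves $V$, $E$ and $(\ref{H})$.

We need a quantitative form of the known uniqueness for the mean field equation, compare \cite{CK}. Put $N(f)=\Delta f+P(1-e^f)$.

\begin{lem}\label{loj}
Let $p$ be admissible and let $f$ be smooth with $\int e^f=1$. If $N(f)=0$, then $f=0$ in the nondegenerate case, and $e^fg_0=\Phi^*g_0$ for a M\"obius map $\Phi$ in the degenerate case. In general, if $\|f\|_{C^3}\leq A$, then
\begin{align*}
\mathcal L(f)\leq C(A)\|N(f)\|_{L^2}^2.
\end{align*}
The constant is uniform on compact sets of nondegenerate pairs.
\end{lem}

\begin{proof}
Let $N(f)=0$. If $P\geq0$, multiplying by $f$ and integrating gives $f=0$. If $P=-8\pi$, the metric $e^fg_0$ has curvature $K_0$. If $-8\pi<P<0$, we use Obata's argument. The function $y=e^{-f/2}$ satisfies $y\Delta y=|\nabla y|^2-\frac P2(1-y^2)$. Let $H$ be its trace-free Hessian. Differentiating gives $y\nabla\Delta y=2H\nabla y+Py\nabla y$, and so
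\begin{align*}
\operatorname{div}(y^{-1}H\nabla y)=y^{-1}\big(|H|^2+(K_0+\tfrac P2)|\nabla y|^2\big).
\end{align*}
Integration shows that $y$ is constant.

By compactness, it remains to prove the inequality for $f$ close in $C^2$ to one of these solutions. In the degenerate case we apply a M\"obius map from a compact set, to make $f$ close to $0$ and orthogonal to the first eigenfunctions of $\Delta$. This is possible by the implicit function theorem, since those eigenfunctions span the tangent space of the orbit of $0$. It changes $\|N(f)\|_{L^2}$ by a bounded factor.

The first nonzero eigenvalue of $-\Delta$ on the sphere is $8\pi$. So in all cases $\lambda+P>0$ for each nonzero eigenvalue $\lambda$ that occurs in $f$. Also $\int f=-\int(e^f-1-f)$. Hence
\begin{align*}
\|f\|_{H^2}\leq C\Big(\|\Delta f-Pf\|_{L^2}+\Big|\int f\Big|\Big)\leq C\|N(f)\|_{L^2}+C\|f\|_{L^\infty}\|f\|_{L^2}.
\end{align*}
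The last term can be absorbed, and $\mathcal L(f)=\frac12\int|\nabla f|^2-P\int f\leq C\|f\|_{H^1}^2$.
\end{proof}

We use this lemma as a \L ojasiewicz inequality, in the manner of Simon \cite{Simon}.

\begin{thm}\label{IR}
Assume $(\ref{H})$ and $\|B(\cdot,t_1)\|_{L^2}\leq A'$. Then there are $\nu>0$ and $\beta_{-\infty},\psi_{-\infty}\in C^\infty(\Sigma)$ such that for $\tau\leq t_1-2$,
\begin{align}\label{decay}
\|(\beta-\beta_{-\infty},\ \psi-\chi_*t-\psi_{-\infty})\|_{C^m(\Sigma\times[\tau-1,\tau])}\leq C_me^{\nu\tau}.
\end{align}
The metric $e^{\beta_{-\infty}}g_0$ has constant curvature and area $B_*$, and $\theta_i>0$ for $t<t_1$. If $p$ ranges over a compact set of nondegenerate pairs, then $\beta_{-\infty}=\log B_*$, the function $\psi_{-\infty}$ is constant, and $\nu,C_m$ depend only on that set and on $A,A',t_1$.
\end{thm}

\begin{proof}
\emph{Step 1: uniform bounds.} Let $\tau\leq t_1-5$, and take a good time $s\in[\tau+4,\tau+5]$. In the nondegenerate case, $(\ref{coer})$ and $(\ref{good})$ bound $\|\nabla\beta(\cdot,s)\|_{L^2}$. In the degenerate case we first apply a M\"obius map, depending on $\tau$, which puts the center of mass of the density $B(\cdot,s)$ at the origin \cite{Hersch}. For centered densities, Aubin's inequality \cite{Aubin} gives $\log a-\bar\beta\leq\frac1{24\pi}\int|\nabla\beta|^2+C$, and the same bound follows. In both cases $\|B(\cdot,s)\|_{L^2}\leq C$, by the Moser--Trudinger inequality. By Theorem \ref{interior}, $\beta$ and $\chi$ are bounded in every $C^m$ on $\Sigma\times I$, where $I=[\tau-1,\tau+1]$. The bounds are independent of $\tau$.

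\emph{Step 2: derivatives are controlled by $D$.} Let $\varepsilon=\varepsilon(\tau)=(\int_ID\,dt)^{1/2}$. Then $\beta_t$ and $\chi_t=J_t/B-\chi\beta_t$ are $O(\varepsilon)$ in $L^2(I;H^{-1}(\Sigma))$. Fix a bump function $\zeta$ of integral one, supported in the interior of $I$. Then
\begin{align*}
-\Delta\int\zeta\chi\,dt=\int(\tfrac12\zeta-\zeta_t)J_t\,dt=O(\varepsilon)\quad\text{in }H^{-1}(\Sigma).
\end{align*}
So there is a constant $\chi_0$ with $\chi-\chi_0=O(\varepsilon)$ in $L^2(I;H^{-1}(\Sigma))$.

Differentiate $(\ref{eqb})$ and $(\ref{eqp})$ in $t$. This expresses $(\Delta+B\partial_t^2)\beta_t$ and $(\Delta+B\partial_t^2)\chi$ as linear combinations of $\beta_t$, $\beta_{tt}$ and $\chi_t$, with coefficients bounded in every $C^m$. Thus $(\beta_t,\chi-\chi_0)$ solves a homogeneous linear elliptic system. Interior estimates, starting from the $H^{-1}$ norm, give
\begin{align}\label{small}
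\|(\beta_t,\chi-\chi_0)\|_{C^m(\Sigma\times[\tau-\frac12,\tau+\frac12])}\leq C_m\varepsilon.
\end{align}

\emph{Step 3: decay of the energy.} At time $\tau$, $(\ref{flux})$ and $(\ref{small})$ give $\chi=-2k/a+O(\varepsilon)$. Then $(\ref{eqb})$ becomes
\begin{align*}
\Delta\beta+P-B\Big(\frac38-\frac{2k^2}{a^2}\Big)=O(\varepsilon).
\end{align*}
Integration gives $a\frac{dv}{da}=O(\varepsilon)$. Consequently
\begin{align}\label{near}
a=B_*+O(\varepsilon),\qquad\chi=\chi_*+O(\varepsilon),\qquad N(\beta-\log a)=O(\varepsilon).
\end{align}
By $(\ref{split})$ and Lemma \ref{loj}, $V(\tau)-V_*\leq C\varepsilon^2$. The function $\mathcal E=E-V_*$ is nonnegative and nondecreasing, so by Lemma \ref{mono},
\begin{align*}
\mathcal E(\tau-1)\leq V(\tau)-V_*\leq2C\big(\mathcal E(\tau+1)-\mathcal E(\tau-1)\big).
\end{align*}
Thus $\mathcal E(\tau-1)\leq\frac{2C}{1+2C}\mathcal E(\tau+1)$. Iterating, we find $\nu>0$ with $\varepsilon(\tau)\leq Ce^{\nu\tau}$.

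\emph{Step 4: the limit.} The quantity $\sup_\Sigma|\beta_t|$ is M\"obius invariant. So $(\ref{small})$ shows that $|\beta_t|\leq Ce^{\nu t}$ for the original solution, and $\beta$ is bounded. The M\"obius maps in Step 1 are therefore unnecessary, and $(\ref{small})$ and $(\ref{near})$ hold for the original solution. Integrating in $t$ gives $(\ref{decay})$; the range $t_1-6\leq t\leq t_1-2$ is covered by Theorem \ref{interior}. The limit $\beta_{-\infty}$ is identified by $(\ref{near})$ and Lemma \ref{loj}. When it is constant, $(\ref{eqp})$ gives $\Delta\psi_{-\infty}=0$.

Finally, differentiating $(\ref{equ})$ gives
\begin{align*}
\Delta\theta_i+\partial_t\big(B(\partial_t\theta_i+(\theta_i-1)\theta_i)\big)=0,
\end{align*}
which we regard as a homogeneous linear elliptic equation for $\theta_i\geq0$. Since $\theta_i\to\delta_i>0$, the strong maximum principle gives $\theta_i>0$.
\end{proof}

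\section{Existence for the auxiliary boundary value problem}\label{secdeg}

We use Smale's degree modulo $2$ \cite{Smale} in the following form. Let $\mathcal F_\sigma:\mathcal X\to\mathcal Y$, $0\leq\sigma\leq1$, be a smooth family of Fredholm maps of index zero between Banach spaces. Let $\mathcal O\subset[0,1]\times\mathcal X$ be open, and suppose that the zeros in $\mathcal O$ form a compact set. Since Fredholm maps are locally proper, the degree of $\mathcal F_\sigma$ on the slice $\mathcal O_\sigma$ is defined in $\mathbb Z/2$. It is independent of $\sigma$, and it does not change if $\mathcal O_\sigma$ is shrunk without losing zeros. If all zeros are regular, it is the parity of their number.

Fix an admissible pair $(p_1,p_2^0)$ and positive functions $c_1,c_2\in C^\infty(\Sigma)$. Apply Theorem \ref{UV} to the compact family $p_2^0\leq p_2\leq p_1$ with these $p_1,c_1,c_2$. Fix $R\geq\max\{R_0,e^3z_1\}$ so large that, by part (a), all solutions with $p_2=p_1$ satisfy $(\ref{RR})$ strictly.

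\begin{thm}\label{aux}
Let $Z\geq2R$, and let $p_2\in[p_2^0,p_1]$ be such that $(p_1,p_2)$ is nondegenerate. Then the auxiliary problem has a solution satisfying $(\ref{RR})$.
\end{thm}

\begin{proof}
We start from the pair $(p_1,p_1)$ and the constant data $c_1=c_2=c:=\frac34B_*^{1/2}Z^{-1/4}$. For these, $w_1=w_2=B_*^{1/2}z^{3/4}$ is a solution. In a first stage we move the boundary data linearly to the given functions $c_1,c_2$. In a second stage we lower the second entry of $p$ from $p_1$ to $p_2$. All pairs on this path are nondegenerate.

\emph{Step 1: the Fredholm map.} For small $\mu>0$ let $C^{m,\alpha}_\mu=e^{\mu t}C^{m,\alpha}(\Sigma\times(-\infty,T])$, and
\begin{align*}
\mathcal X=(C^{2,\alpha}_\mu)^2\times\R,\qquad\mathcal Y=(C^{0,\alpha}_\mu)^2\times C^{1,\alpha}(\Sigma)^2.
\end{align*}
For $(\xi,\eta,b)\in\mathcal X$ set $\beta=\log B_*+\xi$ and $\psi=\chi_*t+b+\eta$. Let $\mathcal F$ consist of the left-hand sides of $(\ref{eqb})$ and $(\ref{eqp})$, and of the functions $\theta_i-Zc_ie^{-u_i}$ at $t=T$. This is a smooth map into $\mathcal Y$, and it depends smoothly on the data. By elliptic regularity, its zeros with $\theta_i>0$ solve the auxiliary problem.

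The linearization of $\mathcal F$ is elliptic, with diagonal principal part and boundary conditions of Neumann type. As $t\to-\infty$ it converges exponentially to
\begin{align*}
(\xi,\eta)\mapsto\Big(\Delta\xi-P\xi+B_*(\xi_{tt}+\tfrac12\xi_t+\chi_*\eta_t),\ \ \Delta\eta+B_*(\partial_t+\tfrac12)(\eta_t+\chi_*\xi)\Big).
\end{align*}
Such an operator is Fredholm on the weighted spaces if the limit operator has no nonzero solution $e^{st}\varphi(x)$ with $\operatorname{Re}s=\mu$; see \cite{MP}, and also \cite{LM}. On the eigenspace $-\Delta=\lambda$, with $S=B_*s(s+\frac12)$, the exponents $s$ are given by
\begin{align*}
S^2-(2\lambda+P+B_*\chi_*^2)S+\lambda(\lambda+P)=0.
\end{align*}
At $S=\lambda$ the left-hand side is $-B_*\chi_*^2\lambda\leq0$, so the roots $S$ are real. Their sum is positive, because $P+B_*\chi_*^2=B_*(\frac38+\frac12\chi_*^2)$. Their product is zero for $\lambda=0$, and positive for $\lambda>0$ by nondegeneracy. Both roots tend to infinity with $\lambda$. Hence all exponents $s$ are real, and the positive ones are bounded away from zero along the path. So $\mathcal F$ is Fredholm for all small $\mu$, and its index is constant by connectedness.

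\emph{Step 2: compactness.} In the first stage let $\mathcal O$ be given by $\inf\theta_i>0$ for $i=1,2$. In the second stage we also require strict inequality in $(\ref{RR})$. By the choice of $R$, the two sets contain the same zeros where the stages meet.

Let $t_1=\log z_1+3<T$. Theorem \ref{UV} and Lemma \ref{reg} bound the zeros in $\mathcal O$ in every $C^m(\Sigma\times[t_1-2,T])$. In particular $(\ref{H})$ holds and $\|B(\cdot,t_1)\|_{L^2}$ is bounded, with uniform constants. By Theorem \ref{IR}, the zeros are bounded in $(C^{3,\alpha}_\nu)^2\times\R$, where $\nu$ does not depend on $\mu$. Choose $\mu<\nu$. Then the zeros form a precompact subset of $\mathcal X$. A limit of zeros has $\theta_i\geq0$, and hence $\inf\theta_i>0$, by the last paragraph of the proof of Theorem \ref{IR} and by $(\ref{bc})$. In the second stage it satisfies $(\ref{RR})$, and strictly so by Theorem \ref{UV}(b). Thus the limit lies in $\mathcal O$, and the zero set is compact.

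\emph{Step 3: the degree at the start.} Here $k=\chi_*=0$ and $P=\frac38B_*$. For any zero, multiplying $(\ref{div})$ by the bounded function $\psi$ gives
\begin{align*}
\int_0^Z\!\!\int_\Sigma\big(z^{-1/2}|\nabla\psi|^2+W\psi'^2\big)\,dz=\int_{\Sigma\times\{Z\}}c\,(w_2-w_1)\log\frac{w_1}{w_2}\leq0.
\end{align*}
Both sides vanish, so $\psi\equiv0$. Then $\xi$ tends to zero at $-\infty$ and satisfies
\begin{gather*}
\Delta\xi+B(\xi_{tt}+\tfrac12\xi_t^2+\tfrac12\xi_t)=P(e^\xi-1),\\
\xi_t=\tfrac32(e^{-\xi/2}-1)\quad\text{at }t=T.
\end{gather*}
It has no positive maximum and no negative minimum, so $\xi\equiv0$. The zero is therefore unique.

At this zero the linearization splits into two scalar problems, for $\xi$ and for $\eta+b$. Each has the boundary operator $\partial_t+\frac34$. On every eigenspace of $\Delta$, the homogeneous solutions of either equation that are allowed by $\mathcal X$ are the multiples of one function $e^{st}$, with $s\geq0$. The case $s=0$ is the constant $b$. Since $s+\frac34\neq0$, separation of variables shows that the linearization is an isomorphism.

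So the index is zero and the degree is one. By Step 2 the degree is still one at the end of the second stage, and a zero exists there.
\end{proof}

\section{Existence and convergence of the solution to $(\ref{sys})$--$(\ref{pos})$}\label{secmain}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $p_1\geq p_2$, so that $p$ is admissible. Choose $z_1$ and $R$ as in Section \ref{secdeg}, with $p_2^0=p_2$, and let $t_1=\log z_1+3$. Let $Z_n\to\infty$. Put $p_{2,n}=p_2$ if $\mathbf g\geq1$, and $p_{2,n}=p_2+1/n$ if $\mathbf g=0$. For large $n$, Theorem \ref{aux} gives a solution of the auxiliary problem on $(0,Z_n]$ for the pair $(p_1,p_{2,n})$.

By Theorem \ref{UV}(b), these solutions satisfy $(\ref{uv})$ on $[z_1,Z_n]$ with a constant independent of $n$. By Lemma \ref{reg}, they are locally bounded in every $C^m$ for $t\geq t_1-2$. So they satisfy $(\ref{H})$ with $A$ independent of $n$. Theorem \ref{interior}, with $\tau=t_1$, gives uniform local bounds for $t\leq t_1-2$ as well. Here we use that its constant does not deteriorate at a degenerate pair.

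A subsequence therefore converges locally smoothly to a solution of $(\ref{equ})$ on $\Sigma\times\R$. Both $(\ref{uv})$ and $(\ref{H})$ pass to the limit, since $V_*$ is continuous in $p$. Theorem \ref{IR}, in which $t_1$ may now be taken arbitrarily large, gives $(\ref{pos})$ and (ii).

For (i), let $\phi_i=\log(w_i/(c_iz))$. By $(\ref{uv})$, $\phi_i=O(e^{-t/2})$ and $B$ is comparable to $e^{t/2}$ for large $t$. By $(\ref{equ})$,
\begin{align*}
B^{-1}\Delta\phi_i+\partial_t^2\phi_i+\theta_i\partial_t\phi_i=-B^{-1}(p_i+\Delta\log c_i).
\end{align*}
By Lemma \ref{reg}, this equation is uniformly elliptic for $dt^2+e^{t/2}g_0$, and its coefficients have bounded derivatives. Its right-hand side is $O(e^{-t/2})$ with all derivatives. The Schauder estimates give (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The given connection on $L_1$ has total curvature $2\pi d_1=\frac12p_1$. So its curvature form is $\frac12(p_1+\Delta\log c_1)\mathrm{vol}_{g_0}$ for some smooth $c_1>0$. Define $c_2$ by $c_1c_2g_0=16h$. Choose $\alpha_i$ so that $\frac12(\alpha_i+*d\log c_i)$ are the given connections. Apply Theorem \ref{main}, and define the fields by $(\ref{metric})$--$(\ref{fields})$. They solve the BPS equations by the appendix. With $r=e^{-t/4}$, part (i) gives
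\begin{align*}
ds^2=r^{-2}\big(dr^2+ds^2_{\R^{1,3}}+h+O(r^2)\big),\qquad X_i=1+O(r^2),
\end{align*}
and the connections $4A^i$ converge to the given ones as $r\to0$. By part (ii), the fields converge exponentially as $t\to-\infty$ to the $AdS_5\times\Sigma$ solution determined by $(\ref{fixed})$.
\end{proof}

\section{Discussion and some open problems}\label{secopen}

We have not proved that the solution in Theorem \ref{main} is unique for given $c_1,c_2$. The degree argument only gives a count modulo $2$, and it would be interesting to know whether several flows can share the same boundary data.

The paper \cite{BGP} also studies coupled BPS systems in five and four dimensions, which describe wrapped D3-branes and M2-branes. Our energy uses the conservation law $(\ref{flux})$, which comes from having exactly two unknown functions. We do not know a substitute for it in those systems.

\appendix
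\section{The BPS equations}

We check that a solution of $(\ref{sys})$--$(\ref{pos})$ gives a supersymmetric configuration. We use the variations in \cite[Section 3]{ABBR}, with gauge coupling $m=2$. Write $X_i=e^{2\lambda_i}$, $\lambda=\lambda_1+\lambda_2$, $X_0=e^{-4\lambda}$ and $F^i=dA^i$, and let $\ii=\sqrt{-1}$. For a spinor with $\Gamma^{12}\epsilon=\Gamma^{34}\epsilon=\ii\epsilon$, the equations are
\begin{gather}
\label{grav}\Big[\nabla_\mu+2\ii(A^1_\mu+A^2_\mu)+\tfrac12X_0\gamma_\mu+\tfrac12\gamma_\mu\gamma^\nu\partial_\nu\lambda+\tfrac\ii2\sum_iX_i^{-1}F^i_{\mu\nu}\gamma^\nu\Big]\epsilon=0,\\
\label{dil}\Big[\tfrac12(X_i-X_0)-\tfrac18\gamma^\mu\partial_\mu\log(X_i/X_0)-\tfrac\ii8X_i^{-1}F^i_{\mu\nu}\gamma^{\mu\nu}\Big]\epsilon=0.
\end{gather}
For the fields $(\ref{metric})$--$(\ref{fields})$ we have $X_i/X_0=\theta_i$ and $\lambda=\frac1{10}\log\Theta$. The metric is
\begin{align*}
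e^{2f}ds^2_{\R^{1,3}}+(4X_0)^{-2}\hat g,\qquad f=\tfrac t4-\lambda,\qquad\hat g=dt^2+Bg_0.
\end{align*}
Rescale an oriented orthonormal frame of $g_0$ to get a $\hat g$-orthonormal frame $e_1,e_2,e_3=\partial_t$. Indices $a,b$ refer to this frame. Take $\epsilon=e^{f/2}\epsilon_0$, with $\epsilon_0$ constant, $\gamma_3\epsilon_0=-\epsilon_0$ and $\gamma_1\gamma_2\epsilon_0=\ii\epsilon_0$.

Drop the index $i$ for the moment. By $(\ref{equ})$,
\begin{align*}
8F_{12}=-(\theta_t+\theta^2-\theta),\qquad8F_{31}=-e_2\theta,\qquad8F_{32}=e_1\theta.
\end{align*}
Since $\gamma_2\epsilon=\ii\gamma_1\epsilon$, these give
\begin{gather}
\label{id1}\big(\gamma^be_b\theta+4\ii F_{ab}\gamma^{ab}\big)\epsilon=(\theta^2-\theta)\epsilon,\\
\label{id2}\big(\gamma_a\gamma^be_b\theta+8\ii F_{ab}\gamma^b\big)\epsilon=
\begin{cases}\big(e_a\theta+(\theta^2-\theta)\gamma_a\big)\epsilon,&a=1,2,\\ \theta_t\,\epsilon,&a=3.\end{cases}
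\end{gather}
Equation $(\ref{dil})$, multiplied by $2\theta/X_0$, is $(\ref{id1})$. Along $\R^{1,3}$, equation $(\ref{grav})$ reduces to $(\gamma^\nu\partial_\nu(f+\lambda)+X_0)\epsilon=0$, which holds because $f+\lambda=t/4$. In the direction $e_a$ it becomes
\begin{align*}
\Big[\hat\nabla_a-2e_a\lambda+2\ii(A^1_a+A^2_a)+\tfrac18\gamma_a+\sum_i\frac1{4\theta_i}\big(\gamma_a\gamma^be_b\theta_i+8\ii F^i_{ab}\gamma^b\big)\Big]\epsilon=0.
\end{align*}
The connection forms of $\hat g$ are $\omega_{12}=-4(A^1+A^2)$ and $\omega_{a3}=\frac12\beta_te^a$ for $a=1,2$. So the gauge fields cancel $\omega_{12}$. By $(\ref{id2})$, what remains is $e_a(\frac12f+\frac12\lambda-\frac t8)\epsilon=0$, together with the term
\begin{align*}
\tfrac14\big(\theta_1+\theta_2-\tfrac32-\beta_t\big)\gamma_a\epsilon\qquad\text{for }a=1,2.
\end{align*}
This term vanishes by the definition of $B$.

\end{document}
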